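\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title{Sharp Fisher Information Bounds for Discrete Gaussian Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small the Fisher information of a Gaussian location mixture can be when the R\'enyi entropy of the mixing distribution is bounded. Barletta and Dytso proved a matrix lower bound $cH_2\e^{-2H_2}$ with $c=1/\pi^2$. We show that the best constant is $6/\pi^2$, and that $1/\pi^2$ is the best constant when $H_2$ is replaced by the min-entropy. We then find the first-order asymptotics of the minimal trace in every dimension $n$ and for every R\'enyi order. For $K$ mass points, the minimum is asymptotic to a constant times $K^{-2/n}\log K$, and to $2\log K/K^2$ on the line. The constant is expressed through a Gagliardo--Nirenberg constant and a packing constant, and we evaluate the latter in the dimensions where the Cohn--Elkies bound is sharp. For $n\ge3$, the logarithmic gain over Stam's inequality occurs exactly for orders below $n/(n-2)$.

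We also study bounded Gaussian mean estimation. The least favorable prior on $[-R,R]$ is shown to have $\Omega(R^{4/3})$ mass points, and the one on a ball of radius $R$ to occupy $\Omega(R\sqrt{\log R})$ shells. The previous bounds were $\Omega(R\sqrt{\log R})$ and $\Omega(R)$.
\end{abstract}

\section{Introduction}
Let
\begin{equation}
Y=X+Z,\qquad Z\sim\mathcal N(0,\mathbf I_n),
\end{equation}
where $X\in\R^n$ is discrete and independent of $Z$. Write $\mathbf J(Y)$ for the Fisher information matrix, $J(Y)$ for its trace, and $H_\alpha$ for the R\'enyi entropy of order $\alpha$. We ask for the value of
\begin{equation}
\cJ_{n,\alpha}(H):=\inf\{J(X+Z):\ X\in\R^n\text{ discrete},\ H_\alpha(X)\le H\}.
\label{eq:problem}
\end{equation}
In particular, $\cJ_{n,0}(\log K)$ is the least Fisher information of a mixture with $K$ components. By Brown's identity, $n-\cJ_{n,\alpha}(H)$ is the largest minimum mean-square error allowed by the entropy constraint.

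Stam's inequality \cite{stam} gives $\cJ_{n,0}(\log K)\ge nK^{-2/n}$. The main theorem of Barletta and Dytso \cite[Thm.~1]{BD} gives
\begin{equation}
\mathbf J(Y)\succeq\frac1{\pi^2}H_2(X)\e^{-2H_2(X)}\mathbf I_n,
\label{eq:BD}
\end{equation}
which gains a factor of order $\log K$ when $n=1$. For $n\ge2$, their trace bounds have the order $K^{-2/n}$ of Stam's bound.

We prove that \eqref{eq:BD} holds with $6/\pi^2$ and with no larger constant. We also solve \eqref{eq:problem} to first order for all $n$ and $\alpha$. Put $\alpha_n=\infty$ for $n\le2$ and $\alpha_n=n/(n-2)$ for $n\ge3$. As $H\to\infty$,
\begin{equation}
\cJ_{n,\alpha}(H)\sim
\begin{cases}
\dfrac{S_{n,\alpha}}{2\pi^2n\,\Gamma_{n,\alpha}}\,H\e^{-2H/n},&0\le\alpha<\alpha_n,\\[2ex]
\pi^{-2}H\e^{-2H},&n=1,\ \alpha=\infty,\\[1ex]
H^{-1}(\log H)\,\e^{-H},&n=2,\ \alpha=\infty,\\[1ex]
\kappa_{n,\alpha}\,\e^{-(1-1/\alpha)H},&n\ge3,\ \alpha_n\le\alpha\le\infty.
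\end{cases}
\label{eq:summary}
\end{equation}
Here $S_{n,\alpha}$ is the best constant in the R\'enyi form of Stam's inequality, and $\Gamma_{n,\alpha}$ and $\kappa_{n,\alpha}$ are positive constants defined by variational problems. We show that $\Gamma_{n,\alpha}$ is always within a factor of four of Hermite's constant. It equals Hermite's constant when $n=1$, and when $n\in\{2,8,24\}$ and $\alpha\le2$. The value for $n=2$, and nothing else in the paper, relies on the computer-assisted preprint \cite{planar}.

\subsection{Literature Review}
The R\'enyi forms of Stam's inequality are Gagliardo--Nirenberg inequalities; see \cite{nagy,BR}. The proof of \eqref{eq:BD} combines the positivity of the Fej\'er kernel with a pointwise bound on the characteristic function. For the optimal constant we keep the Fej\'er kernel and the projection argument of \cite{BD}, and replace the pointwise bound by integral ones.

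Grids with spacing of order $1/\sqrt{\log R}$ appear in Zhang's work on discrete priors \cite{zhang}. The same scale governs approximation by finite Gaussian mixtures \cite{MWY} and nearly optimal inputs of the amplitude-constrained channel \cite{WBD,BDeps}. The splitting of our constant into a profile factor and a geometric factor resembles Zador's theorem in quantization \cite{zador}. Passing to a stationary local limit is a device familiar from the study of crystallization; see, e.g., \cite{SS}.

The constant $\Gamma_{n,\alpha}$ is a weighted version of the largest squared stealth radius of a point process. Cohen, Cohn, and Viazovska \cite{CCV} bounded the stealth radius with the auxiliary functions of Cohn and Elkies \cite{CE}. Proposition~\ref{prop:gamma}(b) adapts their argument to unequal weights.

The bounded normal mean problem is studied in \cite{CS,bickel}, and the best earlier lower bounds on the support known to us are those of \cite{BD}. For the related channel capacity problem, Firdaus, Barletta, and Dytso \cite{FBD} proved a support lower bound with exponent $4/3$, and Li \cite{li} found the exact asymptotics. Our proof of Theorem~\ref{thm:lfp} follows the plan of \cite{FBD}: a Gaussian weight, a commutator estimate, and local deconvolution. The new steps are the use of a second-order optimality condition and a comparison with a nonconstant profile.

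\subsection{Contributions}
The paper is arranged as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} introduces $S_{n,\alpha}$ and $\Gamma_{n,\alpha}$, and compares band-limited averages of the input law with the output density.
\item Section~\ref{sec:main} contains the main results:
\begin{itemize}
\item Theorem~\ref{thm:matrix} gives the optimal constants in the matrix bound, for all values of the entropy.
\item Theorem~\ref{thm:sub} proves the first line of \eqref{eq:summary}, and Theorem~\ref{thm:crit} proves the other three.
\end{itemize}
\item Section~\ref{sec:app} treats least favorable priors in the scalar and vector cases.
\end{enumerate}

\subsection{Notation}
We write $P$ for the law of $X$, $p(x)=P(\{x\})$, $\phi$ for the density of $Z$, and $f=P*\phi$. Other noise levels follow by scaling. For $g\ge0$, let $J(g)=\int|\nabla g|^2/g=4\|\nabla\sqrt g\|_2^2$; the letter $J$ alone means $J(Y)$. The open ball of radius $r$ about the origin is $B_r$, and $\omega_n=|B_1|$. We put $\hat g(t)=\int g(x)\e^{-\ii t\cdot x}\dd x$ and $k_T(x)=T^nk(Tx)$. The class $\cB_r$ consists of the real Schwartz functions whose Fourier transforms have compact support in $B_r$.

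For a random variable $W\ge0$, define the power means
\begin{equation}
M_\alpha(W)=\big(\E W^{\alpha-1}\big)^{1/(\alpha-1)},\qquad M_1(W)=\exp(\E\log W),\qquad M_\infty(W)=\operatorname{ess\,sup}W.
\end{equation}
They are nondecreasing in $\alpha$. The discrete and differential R\'enyi entropies are given by
\begin{equation}
\e^{-H_\alpha(X)}=M_\alpha(p(X)),\qquad \e^{-h_\alpha(g)}=M_\alpha(g(\xi)),\quad \xi\sim g.
\label{eq:ent}
\end{equation}
An order $\alpha\in[0,\alpha_n)$ is called \emph{subcritical}. Constants $c,C>0$ may change between lines and depend only on fixed data.

\section{Preliminary Results and Inequalities}\label{sec:prelim}

\subsection{Fisher Information and R\'enyi Entropy}
The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{|\nabla f(y)|^2}{f(y)}\le\int|y-x|^2\phi(y-x)P(\mathrm dx),
\qquad \|f(\cdot+a)-f\|_1\le|a|\sqrt J.
\label{eq:basic}
\end{equation}

\begin{rem}\label{rem:round}
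If $H_\alpha$ is defined for all laws by \eqref{eq:ent}, the word ``discrete'' may be dropped from \eqref{eq:problem}. Indeed, rounding $X$ to $\delta\mathbb Z^n$ does not increase $H_\alpha$. As $\delta\to0$, the Fisher information converges by generalized dominated convergence, since the majorants in \eqref{eq:basic} converge pointwise and all have integral $n$.
\end{rem}

Let $S_{n,\alpha}$ be the largest constant such that
\begin{equation}
J(g)\ge S_{n,\alpha}\e^{-2h_\alpha(g)/n}
\label{eq:RS}
\end{equation}
for all probability densities with $\sqrt g\in H^1(\R^n)$. For subcritical $\alpha$ it is positive, by the Gagliardo--Nirenberg inequality. In particular, for $1<\beta<\alpha_n$,
\begin{equation}
\|f\|_\beta\le CJ^{\frac n2(1-1/\beta)}.
\label{eq:GN}
\end{equation}
The inequalities of Faber--Krahn, Stam \cite{stam}, and Sz.-Nagy \cite{nagy} give
\begin{equation}
S_{n,0}=4j_{n/2-1,1}^2\,\omega_n^{2/n},\qquad S_{n,1}=2\pi\e n,\qquad S_{1,2}=12,\qquad S_{1,\infty}=4,
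\label{eq:S}
\end{equation}
where $j_{\nu,1}$ is the first positive zero of the Bessel function of order $\nu$. For subcritical $\alpha$, the constant is approached by densities $g=u^2$ with $0\le u\in C_c^\infty$. For $\alpha>0$, cut off and mollify $\sqrt g$. For $\alpha=0$, approximate the first Dirichlet eigenfunction of a ball.

\subsection{Band-Limited Averages}
\begin{lemma}\label{lem:band}
Let $k\in\cB_r$ and $T\ge1$. Then $k_T=\phi*m$, where $\int m=\int k$ and
\begin{equation}
|m(x)|\le C\e^{r^2T^2/2}(1+|x|)^{-n-3}.
\label{eq:m}
\end{equation}
Consequently, for every law $P$,
\begin{equation}
\Big\|P*k_T-f\int k\Big\|_1\le C\e^{r^2T^2/2}\sqrt J.
\label{eq:band}
\end{equation}
The constant $C$ depends only on $k$ and $r$.
\end{lemma}
\begin{IEEEproof}
Set $\hat m(t)=\hat k(t/T)\e^{|t|^2/2}$. This function is supported in $B_{r'T}$ for some $r'<r$. Its derivatives of order at most $n+3$ therefore have $L^1$ norm at most $CT^C\e^{r'^2T^2/2}\le C\e^{r^2T^2/2}$, which gives \eqref{eq:m}. Since $P*k_T-f\int k=\int m(x)(f(\cdot-x)-f)\dd x$, the bound \eqref{eq:band} follows from \eqref{eq:basic}.
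\end{IEEEproof}

\subsection{Quadrature Rules and Sphere Packing}
A \emph{rule} is a positive measure $\mu$ on $\R^n$ such that $\int(1+|x|)^{-n-1}\dd\mu<\infty$ and
\begin{equation}
\int k\dd\mu=\int k(x)\dd x\qquad\text{for all }k\in\cB_1.
\end{equation}
The class $\cB_1$ is translation invariant and contains a nonnegative function that is positive on $\overline{B_1}$. Hence $\mu(x+B_1)\le C$ for all rules and all $x$.

A \emph{stationary rule} is a random rule whose law is translation invariant. Its mean is Lebesgue measure. Its \emph{typical weight} is the random variable $A$ whose law is defined by
\begin{equation}
\E\int\chi(x)\Phi(\mu(\{x\}))\,\mu(\mathrm dx)=\E\Phi(A)\int\chi(x)\dd x
\label{eq:palm}
\end{equation}
for measurable $\chi,\Phi\ge0$. Taking the supremum over stationary rules, set
\begin{equation}
w_{n,\alpha}=\sup M_\alpha(A),\qquad \Gamma_{n,\alpha}=\frac{w_{n,\alpha}^{2/n}}{4\pi^2}.
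\end{equation}
For example, $1/w_{n,0}$ is the infimum of the number of nodes per unit volume over purely atomic stationary rules.

Let $\gamma_n$ be Hermite's constant, the largest squared minimal distance of a lattice of covolume one. Recall that $\gamma_1=1$, $\gamma_2=2/\sqrt3$, $\gamma_8=2$, $\gamma_{24}=4$, and $\gamma_n\ge\omega_n^{-2/n}$ by the Minkowski--Hlawka theorem.

\begin{prop}\label{prop:gamma}
\begin{enumerate}
\item[(a)] For all $n$ and $\alpha$, $\gamma_n\le\Gamma_{n,\alpha}\le4\omega_n^{-2/n}\le4\gamma_n$. In particular, $\Gamma_{1,\alpha}=1$.
\item[(b)] Let $F$ be a real even Schwartz function with $F(0)=\int F=1$, $\hat F\ge0$, and $F(x)\le0$ for $|x|\ge r$. Then $\Gamma_{n,\alpha}\le r^2$ for $\alpha\le2$.
\end{enumerate}
\end{prop}
\begin{IEEEproof}
(a) Let $\Lambda$ be a lattice of covolume one whose dual attains $\gamma_n$, and put $a=2\pi\sqrt{\gamma_n}$. By Poisson summation, a uniformly random translate of $a^n\sum_{x\in a\Lambda}\delta_x$ is a stationary rule. It has $A=a^n$, which gives the lower bound.

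For the upper bound, take $k=v^2/\|v\|_2^2$ with $v\in\cB_{1/2}$, and let $\hat v$ approach the indicator of $B_{1/2}$. This gives probability densities $k\in\cB_1$ with
\begin{equation}
k(0)\to1/\tau_n,\qquad \tau_n:=(4\pi)^n/\omega_n.
\label{eq:tau}
\end{equation}
Since $k(0)\mu(\{x\})\le\int k(\cdot-x)\dd\mu=1$, we get $A\le\tau_n$.

(b) Fix $\delta\in(0,1)$, put $r'=r/(1-\delta)$, and let $\hat k(t)=F(r't)$. Then $k\ge0$, $k(0)=(2\pi r')^{-n}$, $\hat k\le1$, and $\hat k\le0$ outside $B_{1-\delta}$. Take $0\le\chi\in\cB_\delta$ with $\|\chi\|_2=1$. For every rule, $\widehat{\chi\mu}=\hat\chi$ on $B_{1-\delta}$. Keeping only the diagonal in a double integral,
\begin{equation}
k(0)\int\chi(x)^2\mu(\{x\})\,\mu(\mathrm dx)
\le\iint k(x-y)\chi(x)\chi(y)\,\mu(\mathrm dx)\mu(\mathrm dy)
=\frac1{(2\pi)^n}\int\hat k\,|\widehat{\chi\mu}|^2\le1.
\end{equation}
Taking expectations gives $M_\alpha(A)\le\E A\le(2\pi r')^n$. Let $\delta\to0$.
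\end{IEEEproof}

Functions as in (b) with $r^2=\gamma_n$ are constructed in \cite{V} for $n=8$, in \cite{CKMRV} for $n=24$, and in \cite{planar} for $n=2$. Thus
\begin{equation}
\Gamma_{2,\alpha}=2/\sqrt3,\qquad\Gamma_{8,\alpha}=2,\qquad\Gamma_{24,\alpha}=4\qquad(0\le\alpha\le2).
\label{eq:gammas}
\end{equation}

\section{Sharp Inequalities for Fisher Information of Gaussian Mixtures}\label{sec:main}

\subsection{Optimal Constants for the Fisher Information Matrix}
\begin{theorem}[Sharp matrix bounds]\label{thm:matrix}
For every discrete $X\in\R^n$,
\begin{equation}
\mathbf J(X+Z)\succeq\frac6{\pi^2}H_2(X)\e^{-2H_2(X)}\mathbf I_n,
\qquad
\mathbf J(X+Z)\succeq\frac1{\pi^2}H_\infty(X)\e^{-2H_\infty(X)}\mathbf I_n.
\end{equation}
Both constants are best possible in every dimension.
\end{theorem}
\begin{IEEEproof}
Let first $n=1$. By \eqref{eq:RS} and \eqref{eq:S},
\begin{equation}
\|f\|_2^2\le\sqrt{J/12},\qquad\|f\|_\infty\le\sqrt J/2,\qquad\|f'\|_2^2\le\|f\|_\infty J\le J^{3/2}/2.
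\label{eq:three}
\end{equation}
Let $k\ge0$ be the Fej\'er kernel with $\hat k(t)=(1-|t|/T)_+$, so that $k(0)=T/2\pi$. Put $N=T^2$.

We need one elementary estimate. The function $\psi(v)=(\e^v-1)/v=\int_0^1\e^{\theta v}\dd\theta$ is log-convex, with $\psi(0)=1$ and $\log\psi(4)>2.56$. Hence, if $aN\ge4$,
\begin{equation}
\ell:=\log(\psi(aN)/2)\ge0.64\,aN-0.7.
\end{equation}
For $|t|\le T$ and $w=N-t^2$, we have $\hat k(t)\le w/(N+t^2)$. Interpolating the log-convex function $v\mapsto\psi(av)/(N+v)$ between $v=0$ and $v=N$ gives
\begin{equation}
\hat k(t)\psi(at^2)\le\frac{\e^{aN}}{2aN^2}\,w\e^{-\ell w/N}.
\label{eq:elem}
\end{equation}

\emph{Order two.} Put $s=2H_2(X)$. We must show that $J\ge3s\e^{-s}/\pi^2$. Since $\|f\|_2^2\ge\e^{-s/2}/(2\sqrt\pi)$, \eqref{eq:three} gives $J\ge3\e^{-s}/\pi$, which settles $s\le\pi$.

For $s>\pi$, take $N=s+1$ and $a=1$. Then $2\ell\ge1.2s$, and the right side of \eqref{eq:elem} is at most $\e^s/(2N\ell)\le\lambda:=\e^s/(1.2sN)$. Thus $\hat k(t)\e^{t^2}\le1+\lambda t^2$ on $\R$. With $X'$ an independent copy of $X$,
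\begin{equation}
\frac T{2\pi}\e^{-s/2}\le\E k(X-X')=\frac1{2\pi}\int\hat k(t)\e^{t^2}|\hat f(t)|^2\dd t
\le\|f\|_2^2+\lambda\|f'\|_2^2\le\sqrt{\frac J{12}}\,\big(1+\sqrt3\lambda J\big).
\end{equation}
If $J<3s\e^{-s}/\pi^2$, then $\sqrt3\lambda J<1/(2N)$. We would get $1<\sqrt{1-1/N}\,(1+1/(2N))$, which is false.

\emph{Order infinity.} Put $H=H_\infty(X)$, and let $p(x_0)=\e^{-H}$. Since $f(x_0)\ge\e^{-H}/\sqrt{2\pi}$, \eqref{eq:three} settles $H\le2\pi$. For $H>2\pi$, take $N=H+2>8$ and $a=1/2$, so that $2\ell/N\ge0.465$. Set
\begin{equation}
I=\frac1\pi\int_0^\infty\frac{(\hat k(t)\e^{t^2/2}-1)^2}{t^2}\dd t.
\end{equation}
Fourier inversion, the Cauchy--Schwarz inequality, and \eqref{eq:three} give
\begin{equation}
\frac T{2\pi}\e^{-H}\le P*k(x_0)\le f(x_0)+\sqrt I\,\|f'\|_2\le\frac{\sqrt J}2\Big(1+\big(2I\sqrt J\big)^{1/2}\Big).
\label{eq:infty}
\end{equation}
On $[0,T]$ we have $\hat k(t)\e^{t^2/2}-1=\frac{t^2}2\hat k(t)\psi(t^2/2)-t/T$, a difference of two nonnegative terms. Using \eqref{eq:elem} and $t^2\dd t\le\frac T2|\mathrm dw|$,
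\begin{equation}
\pi I\le\frac2T+\frac{T\e^N}{8N^4}\int_0^\infty w^2\e^{-0.465w}\dd w
\le\Big(2N^2\e^{-N}+\frac{2.5}N\Big)\frac{\e^N}{N^{5/2}}\le\frac{0.4\,\e^N}{N^{5/2}}.
\end{equation}
If $\sqrt J<\sqrt H\e^{-H}/\pi$, then $2I\sqrt J\le0.8\e^2/(\pi N)^2<N^{-2}$. Then \eqref{eq:infty} gives $1<\sqrt{1-2/N}\,(1+1/N)$, which is false.

\emph{Higher dimensions.} We argue as in \cite[App.~B]{BD}. For a dense set of unit vectors $v$, the map $x\mapsto v\cdot x$ is injective on the atoms of $X$, so it preserves both entropies. Data processing \cite{zamir} gives $v^{\mathsf T}\mathbf J(Y)v\ge J(v\cdot Y)$. The scalar bounds and continuity in $v$ prove the matrix bounds.

For optimality, take $X=(X_1,0,\dots,0)$, for which the first diagonal entry of $\mathbf J(Y)$ is $J(X_1+Z_1)$. Theorems~\ref{thm:sub} and~\ref{thm:crit} below give $\cJ_{1,2}(H)\sim6\pi^{-2}H\e^{-2H}$ and $\cJ_{1,\infty}(H)\sim\pi^{-2}H\e^{-2H}$.
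\end{IEEEproof}

\subsection{Trace Bounds for Subcritical Orders}
The next result shows that the logarithmic gain occurs in every dimension, and gives its exact size.

\begin{theorem}[Sharp trace asymptotics]\label{thm:sub}
Let $n\ge1$ and $0\le\alpha<\alpha_n$. Then
\begin{equation}
\lim_{H\to\infty}\frac{\e^{2H/n}}H\,\cJ_{n,\alpha}(H)=\frac{S_{n,\alpha}}{2\pi^2n\,\Gamma_{n,\alpha}}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
The upper bound is proved in Appendix~\ref{app:sub}. For the lower bound, consider any sequence of discrete laws with $J\to0$, and suppress the index. Write $S=S_{n,\alpha}$ and
\begin{equation}
T=\sqrt{\log(1/J)},\qquad W=J^{-n/2}f(Y),\qquad U=T^nJ^{-n/2}p(X).
\end{equation}
We will prove that
\begin{equation}
\limsup M_\alpha(U)\le w_{n,\alpha}S^{-n/2}.
\label{eq:claim}
\end{equation}
This suffices. Indeed, let $H_\alpha(X)\le H\to\infty$. We may assume that $J\le CH\e^{-2H/n}$, so $T^2\ge(2/n-o(1))H$. As $M_\alpha(U)\ge T^nJ^{-n/2}\e^{-H}$, \eqref{eq:claim} gives $J\ge(1-o(1))ST^2\e^{-2H/n}/(4\pi^2\Gamma_{n,\alpha})$. In proving \eqref{eq:claim} we may pass to subsequences.

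\emph{Step 1: moment bounds.} Fix $\max(\alpha,1)<\beta<\beta'<\alpha_n$, and write $1/\beta=\theta+(1-\theta)/\beta'$. Take a probability density $k\in\cB_r$ with $r^2<\theta$. By Lemma~\ref{lem:band} and Young's inequality, $D=P*k_T-f$ satisfies
\begin{equation}
\|D\|_1\le CJ^{(1-r^2)/2},\qquad\|D\|_{\beta'}\le CJ^{-r^2/2}\|f\|_{\beta'}.
\end{equation}
Interpolation and \eqref{eq:GN} give $\|D\|_\beta\le CJ^{(\theta-r^2)/2}J^{\frac n2(1-1/\beta)}$. Since $t\mapsto t^\beta$ is superadditive,
\begin{equation}
T^{n(\beta-1)}\|k\|_\beta^\beta\sum_xp(x)^\beta\le\|P*k_T\|_\beta^\beta\le CJ^{n(\beta-1)/2}.
\end{equation}
Together with \eqref{eq:GN}, this says that
\begin{equation}
\E U^{\beta-1}+\E W^{\beta-1}\le C.
\label{eq:moments}
\end{equation}

\emph{Step 2: the local limit is a stationary rule.} Define the magnified measures
\begin{equation}
\nu_y(E)=\frac{T^nP(y+E/T)}{f(y)}.
\end{equation}
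The mean of $\nu_Y$ is Lebesgue measure, so these random measures are tight in the vague topology. By \eqref{eq:moments}, we may assume that $(\nu_Y,W)\to(\mu,W_\infty)$ and $U\to U_\infty$ in law. The mean of $\mu$ is at most Lebesgue measure.

Each $k\in\cB_1$ lies in some $\cB_r$ with $r<1$. Applying \eqref{eq:band} to $k(-\,\cdot)$ gives
\begin{equation}
\E\Big|\int k\dd\nu_Y-\int k\Big|\le CJ^{(1-r^2)/2}\to0.
\end{equation}
The tails of $k$ contribute uniformly little in mean, so $\int k\dd\mu=\int k$ almost surely. Using a countable subset of $\cB_1$ that is dense in the Schwartz topology, we conclude that $\mu$ is almost surely a rule.

For fixed $a\in\R^n$, \eqref{eq:basic} gives $\E|f(Y+a/T)/f(Y)-1|\to0$. Equivalently, the laws of $Y+a/T$ and $Y$ merge in total variation. Also
\begin{equation}
\nu_{y+a/T}(E)=\frac{f(y)}{f(y+a/T)}\,\nu_y(E+a).
\end{equation}
Hence $(\mu(\cdot+a),W_\infty)$ has the same law as $(\mu,W_\infty)$. Taking rational $a$ and using continuity, we see that $\mu$ is a stationary rule conditionally on $W_\infty$. Let $A$ be its conditional typical weight. The definition of $w_{n,\alpha}$ gives
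\begin{equation}
M_\alpha(W_\infty A)\le w_{n,\alpha}M_\alpha(W_\infty).
\label{eq:s2}
\end{equation}

\emph{Step 3: atoms can only merge in the limit.} Let $\chi$ be a continuous probability density with compact support. Let $\Phi\ge0$ be bounded, continuous, and nonincreasing. By Fubini's theorem,
\begin{equation}
\E\Phi(U)=\E\int\chi(x)\Phi\big(W\nu_Y(\{x\})\big)\,\nu_Y(\mathrm dx).
\end{equation}
The map $(\nu,w,x)\mapsto w\nu(\{x\})$ is upper semicontinuous. By the portmanteau theorem, the inner integral is therefore a lower semicontinuous function of $(\nu_Y,W)$. A second application, with \eqref{eq:palm}, gives $\E\Phi(U_\infty)\ge\E\Phi(W_\infty A)$. Thus $U_\infty$ is stochastically dominated by $W_\infty A$, and
\begin{equation}
\limsup M_\alpha(U)\le M_\alpha(U_\infty)\le M_\alpha(W_\infty A).
\label{eq:s3}
\end{equation}
The first inequality follows from Fatou's lemma if $\alpha<1$, and from the uniform integrability given by \eqref{eq:moments} if $\alpha>1$. If $\alpha=1$, apply these two facts to the negative and positive parts of $\log U$.

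\emph{Step 4: the profile.} By \eqref{eq:s2} and \eqref{eq:s3}, it remains to show that $M_\alpha(W_\infty)\le S^{-n/2}$. For $\alpha>1$, this follows from \eqref{eq:RS} and Fatou's lemma.

Let $\alpha\le1$. We may assume that $W_\infty>0$ almost surely, since otherwise $M_\alpha(W_\infty)=0$. For small $\delta>0$, put
\begin{equation}
\rho(w)=\big(1-\sqrt{\delta/w}\big)_+^2,\qquad z=\E\rho(W),\qquad g=z^{-1}f\,\rho(J^{-n/2}f).
\end{equation}
Then $g$ is a probability density, and $\sqrt{zg}$ is the positive part of $\sqrt f$ minus a constant. So $J(g)\le J/z$, and \eqref{eq:RS} applied to $g$ gives
\begin{align}
\E\max(W,\delta)^{\alpha-1}&\ge z^\alpha(zS)^{n(1-\alpha)/2}&&(\alpha<1),\\
\E\big[\rho(W)\log(\rho(W)W)\big]&\le z\log z-\tfrac{nz}2\log(zS)&&(\alpha=1).
\end{align}
The first integrand is bounded and continuous, and the second is continuous and bounded below. Both inequalities therefore pass to $W_\infty$. Now let $\delta\to0$. Then $\rho(W_\infty)\uparrow1$ and $z\to1$. Monotone convergence, and bounded convergence for the term $\rho\log\rho$, give the required bound.
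\end{IEEEproof}

\begin{corollary}\label{cor:K}
As $K\to\infty$, the least Fisher information of a mixture with $K$ components satisfies
\begin{equation}
\cJ_{n,0}(\log K)\sim\frac{2j_{n/2-1,1}^2\,\omega_n^{2/n}}{\pi^2n\,\Gamma_{n,0}}\,\frac{\log K}{K^{2/n}}.
\end{equation}
The right side is $2\log K/K^2$ for $n=1$ and $\sqrt3\,j_{0,1}^2\log K/(2\pi K)$ for $n=2$. For Shannon entropy, $\cJ_{n,1}(H)\sim\e H\e^{-2H/n}/(\pi\Gamma_{n,1})$. Moreover, for each subcritical $\alpha$ there is $c_{n,\alpha}>0$ such that
\begin{equation}
J(X+Z)\ge c_{n,\alpha}H_\alpha(X)\e^{-2H_\alpha(X)/n}
\label{eq:allH}
\end{equation}
for every discrete $X\in\R^n$ with $H_\alpha(X)<\infty$.
\end{corollary}
\begin{IEEEproof}
Insert \eqref{eq:S}, $\Gamma_{1,\alpha}=1$, and \eqref{eq:gammas} into Theorem~\ref{thm:sub}. For \eqref{eq:allH}, use also that $\cJ_{n,\alpha}$ is nonincreasing.
\end{IEEEproof}

\subsection{Critical and Supercritical Orders}
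For the remaining orders, a vanishing fraction of the mass can determine the entropy. This changes the answer.

\begin{theorem}\label{thm:crit}
As $H\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] $\cJ_{1,\infty}(H)\sim\pi^{-2}H\e^{-2H}$.
\item[(b)] $\cJ_{2,\infty}(H)\sim H^{-1}(\log H)\e^{-H}$.
\item[(c)] If $n\ge3$ and $\alpha_n\le\alpha\le\infty$, then $\cJ_{n,\alpha}(H)\sim\kappa_{n,\alpha}\e^{-(1-1/\alpha)H}$, where
$\kappa_{n,\alpha}:=\inf_XJ(X+Z)/\|p\|_{\ell^\alpha}\in(0,n]$ and the infimum is over discrete $X$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
The upper bounds in (a) and (b) are proved in Appendix~\ref{app:crit}. The lower bound in (a) is the second inequality of Theorem~\ref{thm:matrix}.

For the lower bound in (b), assume that $p(0)\ge\e^{-H}$ and $J\to0$. Let $u=\sqrt f$, and let $\bar u(\rho)$ be its mean on the circle of radius $\rho$. By the Cauchy--Schwarz inequality,
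\begin{equation}
|\bar u(1)-\bar u(\rho)|^2\le\frac{J\log\rho}{8\pi},\qquad\rho\ge1.
\label{eq:circle}
\end{equation}
As $\|u\|_2=1$, some $\rho\in[J^{-1/2},2J^{-1/2}]$ has $\bar u(\rho)^2\le J$. Hence $\bar u(1)^2\le b$ for some $b\sim J\log(1/J)/(16\pi)$.

The Poincar\'e inequality and \eqref{eq:circle} give $\int_{B_\rho}(u-\bar u(1))^2\le CJ\rho^2\log(2\rho)$ for $\rho\ge1$. Summing over dyadic radii and using the Cauchy--Schwarz inequality,
\begin{equation}
\int|f(y)-\bar u(1)^2|(1+|y|)^{-5}\dd y\le C\sqrt{bJ}.
\end{equation}
Put $T^2=\log(b/J)\sim\log\log(1/J)$. For a probability density $k\in\cB_r$ with $r<1$, \eqref{eq:m} gives
\begin{equation}
\e^{-H}T^2k(0)\le P*k_T(0)=f*m(0)\le b+C(b/J)^{r^2/2}\sqrt{bJ}=(1+o(1))b.
\end{equation}
By \eqref{eq:tau}, $k(0)$ can be taken arbitrarily close to $1/(16\pi)$. Thus $\e^{-H}\le(1+o(1))J\log(1/J)/\log\log(1/J)$, and inverting proves the lower bound.

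For (c), note that $\|p\|_{\ell^\alpha}=\e^{-(1-1/\alpha)H_\alpha(X)}$, which gives the lower bound. As in \cite[Cor.~2]{BD}, Sobolev's inequality gives $J\ge c\|f\|_{\alpha_n}\ge c\|\phi\|_{\alpha_n}\|p\|_{\ell^\alpha}$, so $\kappa_{n,\alpha}>0$. A single atom gives $\kappa_{n,\alpha}\le n$.

For the upper bound, replace a nearly optimal $P$ by $\epsilon P+(1-\epsilon)\mathcal N(0,\sigma^2\mathbf I_n)$, where $\epsilon\|p\|_{\ell^\alpha}=\e^{-(1-1/\alpha)H}$. The new law has entropy $H$. By convexity, its output has Fisher information at most $\epsilon J+n/\sigma^2$. Let $\sigma\to\infty$ and use Remark~\ref{rem:round}.
\end{IEEEproof}

Thus, for $n\ge2$, the bound \eqref{eq:allH} holds if and only if $\alpha$ is subcritical. For $n=1$ it holds for every order, but the asymptotic constant jumps: it is at least $2/\pi^2$ for finite $\alpha$, and equals $1/\pi^2$ at $\alpha=\infty$.

\section{Applications}\label{sec:app}
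Consider estimating $x$ from $x+Z$ under squared error, given that $|x|\le R$. The least favorable prior minimizes $J(X+Z)$ among laws on the closed ball. It is rotationally invariant and is supported on finitely many spheres. Moreover,
\begin{equation}
J\le4j_{n/2-1,1}^2/R^2,
\label{eq:JR}
\end{equation}
which reads $J\le\pi^2/R^2$ for $n=1$; see \cite[Sec.~IV]{BD} and the references there.

\subsection{Bounded Normal Mean: Scalar Case}
Corollary~\ref{cor:K} and \eqref{eq:JR} force at least $(\sqrt2/\pi-o(1))R\sqrt{\log R}$ mass points. Since the corollary is sharp, \eqref{eq:JR} alone cannot give more. The optimality conditions give a larger power of $R$.

\begin{theorem}\label{thm:lfp}
There are absolute constants $c,C>0$ such that, for all large $R$, the least favorable prior on $[-R,R]$ has at least $cR^{4/3}$ mass points. Each mass in $[-cR,cR]$ is at most $CR^{-4/3}$, and every mass is at most $C/(R\sqrt{\log R})$.
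\end{theorem}
\begin{IEEEproof}
By \eqref{eq:three} and \eqref{eq:JR}, the largest mass is $O(1/R)$. The last assertion then follows from Theorem~\ref{thm:matrix}. For the others, put $T=R^{1/3}$ and $I=[-R/4,R/4]$. Write $\varepsilon$ for any quantity that is $O(\e^{-cT^2})$.

\emph{Step 1: optimality and normalization.} Let $s=f'/f$, $V=2s'+s^2+J$, and $r=V*\phi$. By Stein's identity, the Bayes rule $y+s(y)$ has risk $1-J+r(x)$ at $x$. This rule is minimax, and its Bayes risk is $1-J$; see \cite{CS,bickel}. Hence $r\le0$ on $[-R,R]$, with equality on the support of $P$. At every interior mass point,
\begin{equation}
r=r'=0,\qquad r''\le0.
\label{eq:kkt}
\end{equation}
Since $s(y)=\E[X|Y=y]-y$ and $s'(y)=\operatorname{Var}(X|Y=y)-1$, the functions $V,r,r',r''$ are $O((R+|y|)^2)$.

The functions $\sqrt{Rf(Rx)}$ have unit $L^2$ norm, their derivatives have norm at most $\pi/2$, and their mass concentrates on $[-1,1]$. By compactness and the equality case of Wirtinger's inequality, they converge uniformly on $[-1,1]$ to $\cos(\pi x/2)$, as in \cite{bickel}. In particular, $Rf(0)\to1$. We now divide $P$ and $f$ by $f(0)$, leaving $J$, $V$, and $r$ unchanged. By \eqref{eq:three}, for large $R$,
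\begin{equation}
f(0)=1,\qquad f\le2\text{ on }\R,\qquad f\ge\tfrac12\text{ on }I,\qquad\|f'\|_2^2\le C/R.
\end{equation}

Set
\begin{equation}
g(y)=\tfrac12\big(1+\cos(\sqrt Jy)\big),\qquad Q(x)=\tfrac12\big(1+\e^{J/2}\cos(\sqrt Jx)\big),\qquad d=f-g.
\end{equation}
Then $g=Q*\phi$, $Q''\le0$ on $[-R/2,R/2]$, and $d(0)=d'(0)=0$. Also $2g''-g'^2/g+Jg=0$ on $I$. Subtracting this from $fV=2f''-f'^2/f+Jf$ gives
\begin{equation}
fV=2d''+G,\qquad|G|\le C\big(R^{-2}|d|+R^{-1}|d'|+d'^2\big)\quad\text{on }I.
\label{eq:lin}
\end{equation}
Finally, $|f(y+\ii\eta)|\le\e^{\eta^2/2}f(y)$, so Cauchy's estimates give $|d''(y+\ii\eta)|\le C\e^{\eta^2}$.

\emph{Step 2: a weighted inequality.} Let $\kappa=10^{-4}R^{-4/3}$, and define
\begin{equation}
\Omega(y)=\e^{-\kappa y^2/2},\qquad
\chi(x)=\frac{\e^{-\kappa x^2/(2-2\kappa)}}{\sqrt{1-\kappa}},\qquad
z_y=(1-\kappa)y+\ii\sqrt\kappa Z.
\end{equation}
Completing the square shows that $\chi(x)\phi(y-x)=\Omega(y)\E\phi(z_y-x)$. Differentiate twice in $x$, and integrate against $P-Q$ and $V(y)\dd y$. With $D(y)=\E d''(z_y)$, which is real and bounded, we get
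\begin{equation}
\int\Omega VD=\int(\chi r)''\dd P-\int\chi rQ''.
\end{equation}
By \eqref{eq:kkt}, the interior mass points contribute at most zero to the right side. So does $[-R/2,R/2]$ in the last term. The two weights and their first two derivatives are exponentially small outside $I$. Hence
\begin{equation}
\int_I\Omega VD\le\varepsilon.
\label{eq:energy}
\end{equation}

\emph{Step 3: the error terms.} Write $\|v\|_\Omega^2=\int_\R\Omega v^2$ and $N=\|d''\|_\Omega$; note that $N\le CR$. If $v(0)=0$, the Gaussian Poincar\'e inequality, applied to the odd extension of each half of $v$, gives $\|v\|_\Omega\le\kappa^{-1/2}\|v'\|_\Omega$. Since $\Omega$ decreases in $|y|$, it follows that
\begin{equation}
\|d'\|_\Omega\le\kappa^{-1/2}N,\qquad\|d\|_\Omega\le\kappa^{-1}N,\qquad
\sup\Omega d'^2\le2\int\Omega|d'd''|\le2\kappa^{-1/2}N^2.
\label{eq:hardy}
\end{equation}
As $\int_Id'^2\le C/R$ and $R\sqrt\kappa\to\infty$, \eqref{eq:lin} yields $\|\mathbf 1_IG\|_\Omega=o(N)$.

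Next, let $F(z)=\e^{-\kappa z^2/4}d''(z)$, so that $\|F\|_2=N$. We have $|F(y+\ii\eta)|\le C\e^{2\eta^2-\kappa y^2/4}$. Shifting the contour by $|t|/4$ gives $|\hat F(t)|\le CR\e^{-t^2/8}$. Put $\rho=0.02/T$. By Taylor's formula and Plancherel's theorem, splitting the frequencies at $|t|=T$,
\begin{equation}
\Big\|\sup_{|z-y|\le\rho}|F(z)-F(y)|\Big\|_{L^2(\mathrm dy)}\le\sum_{j\ge1}\frac{\rho^j}{j!}\|F^{(j)}\|_2\le(\e^{0.02}-1)N+\varepsilon.
\end{equation}
If $y\in I$ and $|Z|\le T$, then $|z_y-y|\le\rho$, and uniformly
\begin{equation}
\sqrt{\Omega(y)}\,d''(z_y)=\e^{\kappa(z_y^2-y^2)/4}F(z_y)=(1+o(1))F(z_y).
\end{equation}
The event $|Z|>T$ contributes $\varepsilon$ to $D-d''$. Therefore $\|\mathbf 1_I(D-d'')\|_\Omega\le0.03N+\varepsilon$.

Insert these bounds and \eqref{eq:lin} into \eqref{eq:energy}. Since $1\le2/f\le4$ on $I$ and $\int_I\Omega d''^2\ge N^2-\varepsilon$, we obtain $(0.88-o(1))N^2\le\varepsilon$. By \eqref{eq:hardy}, $\|d\|_\Omega\le C\e^{-c_1T^2}$ for some $c_1\in(0,1)$.

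\emph{Step 4: the masses.} We deconvolve as in \cite[Lemma~6]{FBD}. The function $\e^{\ii tx-x^2/4}$ is the convolution of $\phi$ with $\sqrt2\,\e^{t^2+2\ii ty-y^2/2}$. Put $c_2=\sqrt{c_1}/2$. For $|x_0|\le c_2R$ and $|t|\le c_2T$, the Cauchy--Schwarz inequality gives
\begin{equation}
\Big|\int\e^{\ii t(x-x_0)-(x-x_0)^2/4}\dd(P-Q)(x)\Big|\le C\e^{t^2+\kappa x_0^2/2}\|d\|_\Omega\le\varepsilon.
\end{equation}
Average over $t$ with the triangular density on $[-c_2T,c_2T]$. Its characteristic function is nonnegative and has integral $2\pi/(c_2T)$. Hence $P(\{x_0\})\le C/T$.

Undoing the normalization, each mass in $[-c_2R,c_2R]$ is at most $CR^{-4/3}$. By Step~1, the probability of this interval is bounded away from zero. It therefore contains at least $cR^{4/3}$ mass points.
\end{IEEEproof}

\subsection{Bounded Normal Mean: Vector Case}
Barletta and Dytso proved that the number of shells grows at least linearly in $R$, and left open whether this is the true rate \cite[Thm.~6 and Sec.~V]{BD}. It is not.

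\begin{theorem}
For $n\ge2$ there is $c_n>0$ such that, for all large $R$, the least favorable prior on the ball of radius $R$ occupies at least $c_nR\sqrt{\log R}$ spheres.
\end{theorem}
\begin{IEEEproof}
Suppose that there are $K$ spheres, and put $T^2=\log(1/J)$. Fix a probability density $k\in\cB_{1/2}$ and $a>0$ with $\int_{B_a}k\ge3/4$. Let $E$ be the $a/T$-neighborhood of the support. Then $|E|\le CKR^{n-1}/T$ and $\int_EP*k_T\ge3/4$. By \eqref{eq:band}, $\int_Ef\ge1/2$ for large $R$. H\"older's inequality, \eqref{eq:GN}, and \eqref{eq:JR} give $|E|\ge cJ^{-n/2}\ge cR^n$. Thus $K\ge cRT\ge cR\sqrt{\log R}$.
\end{IEEEproof}

\section{Discussion and Conclusions}
When a Gaussian mixture has small Fisher information $J$, its mixing distribution behaves locally like a quadrature rule of bandwidth $\sqrt{\log(1/J)}$. This accounts for the logarithm in \eqref{eq:BD}. For subcritical orders it also splits the extremal problem into the choice of a smooth profile and the choice of an economical rule.

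Three questions are left open. The first is the value of $\Gamma_{n,\alpha}$ outside the cases above. Equality with $\gamma_n$ should not be expected in general, since a periodic configuration in $\R^{20}$ outperforms every known lattice \cite{CCV}. The second is whether $J\ge2\log K/K^2$ holds on the line for every $K$. We have proved this only up to a factor $1-o(1)$, and for every $K$ with $6/\pi^2$ in place of $2$. The third is an upper bound matching Theorem~\ref{thm:lfp}, which the result of \cite{li} for channel capacity makes plausible.

\appendices
\section{Proof of the Upper Bound in Theorem~\ref{thm:sub}}\label{app:sub}
Fix $\delta>0$ and $0\le u\in C_c^\infty$ with $\|u\|_2=1$. Let $L\to\infty$ and $T^2=(2+\delta)\log L$. For a rule $\mu$, put $\mu_T(E)=T^{-n}\mu(TE)$ and
\begin{equation}
P(\mathrm dx)=z^{-1}L^{-n}u(x/L)^2\mu_T(\mathrm dx),
\end{equation}
where $z$ is the normalizing constant. We first show that, uniformly over all rules,
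\begin{equation}
z\to1,\qquad L^2J\to J(u^2).
\label{eq:constr}
\end{equation}

The measure $\mu_T$ integrates $\cB_T$ exactly and gives mass at most $C$ to every unit ball. For fixed $y$, write $\zeta=x-y$, and let $\langle\cdot\rangle$ denote integration against $\phi(\zeta)\mu_T(\mathrm dx)$. All moments $\langle|\zeta|^j\rangle$ are bounded. For each polynomial $q$, uniformly in $y$ and $\mu$,
\begin{equation}
\langle q(\zeta)\rangle=\E q(Z)+o(1/L).
\label{eq:mom}
\end{equation}
To see this, choose $r<1$ with $r^2(2+\delta)>2$, and a real even $\theta\in C_c^\infty(B_1)$ equal to one on $B_r$. Multiplying the Fourier transform of $q\phi$ by $\theta(t/T)$ gives a function in $\cB_T$ with the same integral. As in Lemma~\ref{lem:band}, the remainder is at most $CT^C\e^{-r^2T^2/2}(1+|\zeta|)^{-n-1}$ in absolute value. This proves \eqref{eq:mom}.

Let $y=L\xi$ and $a=u(\xi)$, and put $v=u(\xi+\zeta/L)-a$. Then $|v|\le C|\zeta|/L$ and $v=\nabla u(\xi)\cdot\zeta/L+O(|\zeta|^2/L^2)$. The function $F=zL^nf$ satisfies $F(y)=\langle(a+v)^2\rangle$ and $\nabla F(y)=\langle\zeta(a+v)^2\rangle$. By \eqref{eq:mom},
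\begin{equation}
\sqrt F=(1+o(1))a+O(1/L),\qquad\nabla F=\frac{2a}L\big(\nabla u(\xi)+o(1)\big)+O(L^{-2}).
\label{eq:F1}
\end{equation}
By \eqref{eq:basic}, also
\begin{equation}
|\nabla F|^2/F\le\langle|\zeta|^2(a+v)^2\rangle.
\label{eq:F2}
\end{equation}

Consider $L^2|\nabla F|^2/F$ as a function of $\xi$. It is uniformly bounded: use \eqref{eq:F1} where $aL$ exceeds a large constant, and \eqref{eq:F2} elsewhere. It converges to $4|\nabla u(\xi)|^2$. Where $a>0$ this follows from \eqref{eq:F1}. Where $a=0$ we have $\nabla u(\xi)=0$, and it follows from \eqref{eq:F2}.

For large $|\xi|$, compact support gives $(a+v)^2\le C(|\zeta|/(L|\xi|))^{n+2}$. So both $F$ and $L^2|\nabla F|^2/F$ are $O(|\xi|^{-n-2})$. Their integrals in $\xi$ are $z$ and $zL^2J$. Dominated convergence now proves \eqref{eq:constr} along any sequence of rules, and hence uniformly.

Now let $\mu$ be a stationary rule with $M_\alpha(A)>0$. Weight its law by $z$, which has mean one, and then draw $X$ from $P$. By \eqref{eq:palm}, $X/L$ has density $u^2$, and $\mu(\{TX\})$ is an independent copy of $A$. Moreover,
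\begin{equation}
p(X)=z^{-1}(LT)^{-n}u(X/L)^2\mu(\{TX\}).
\end{equation}
The overall power mean of $p(X)$ is a power mean of its conditional power means given $\mu$. So some realization of $\mu$ satisfies
\begin{equation}
\e^{-H_\alpha(X)}\ge(1-o(1))(LT)^{-n}\e^{-h_\alpha(u^2)}M_\alpha(A).
\end{equation}
Given large $H$, choose $L$ so that $\e^H=(1+\delta)(LT)^n\e^{h_\alpha(u^2)}/M_\alpha(A)$. Then $H_\alpha(X)\le H$ and $T^2\sim(2+\delta)H/n$. By \eqref{eq:constr} and Remark~\ref{rem:round},
\begin{equation}
\limsup_{H\to\infty}\frac{\e^{2H/n}}H\cJ_{n,\alpha}(H)\le\frac{(2+\delta)(1+\delta)^{2/n}}n\cdot\frac{J(u^2)\e^{2h_\alpha(u^2)/n}}{M_\alpha(A)^{2/n}}.
\end{equation}
Let $\delta\to0$ and optimize over $u$ and $\mu$.

\section{Proof of the Upper Bounds in Theorem~\ref{thm:crit}(a),(b)}\label{app:crit}
We hide one large atom in a smooth background. We use Siegel's solution of the Tur\'an problem for the ball \cite{siegel,KR}: a continuous positive definite function $\Psi$ supported in $\overline{B_1}$, with $\Psi(0)=1$, satisfies $\int\Psi\le2^{-n}\omega_n$. A standard duality argument turns this into the following statement.

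\begin{lemma}\label{lem:dual}
If $0<w<\tau_n$, there is a real Schwartz function $g$ with $\hat g=w$ on $B_1$ and $\sup g<1$.
\end{lemma}
\begin{IEEEproof}
Otherwise the affine space $\mathcal A$ of real Schwartz functions with $\hat g=w$ on $B_1$ misses the open convex set $\mathcal O=\{v\in C_0(\R^n):\sup v<1\}$. By the Hahn--Banach theorem, some signed measure $\sigma$ of norm one satisfies $\int v\dd\sigma\le\int g\dd\sigma$ for all $v\in\mathcal O$ and $g\in\mathcal A$.

Since $\mathcal O$ contains all nonpositive functions in $C_0$, $\sigma$ is a probability measure, and $\int g\dd\sigma\ge1$ on $\mathcal A$. A linear functional bounded below on an affine space is constant there, so $\hat\sigma$ is supported in $\overline{B_1}$. Then $1\le\int g\dd\sigma=w(2\pi)^{-n}\int\hat\sigma\le w/\tau_n$, a contradiction.
\end{IEEEproof}

Fix $w$ and $g$ as in Lemma~\ref{lem:dual}, and $\delta\in(0,1)$. Let $T^2=(1+\delta)H$ if $n=1$, and $T^2=(1+\delta)\log H$ if $n=2$. Put $b=\e^{-H}T^n/w$, $D=\e^{T^2/4}$, and
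\begin{equation}
\lambda=wT^{-n}\delta_0-g(Tx)\mathbf 1_{B_D}(x)\dd x,\qquad v=\lambda*\phi.
\end{equation}
The measure $\lambda$ has bounded total variation. Since $g$ decays rapidly, $|\hat\lambda|\le C\e^{-T^2}$ on $B_T$. Consequently,
\begin{equation}
\|v\|_\infty\to0,\qquad\|\nabla v\|_2^2\le CT^C\e^{-T^2},\qquad
|v(y)|+|\nabla v(y)|\le C\e^{-|y|^2/10}\quad(|y|\ge2D).
\label{eq:v}
\end{equation}

Next we choose a background probability density $f_0$.
\begin{itemize}
\item For $n=1$, let $f_0(x)=b\e^{-2b|x|}$. Then $J(f_0)=4b^2$.
\item For $n=2$, let $f_0=b\Lambda^2/\Lambda(0)^2$, where $\Lambda(x)=\log(1+L^2/(|x|^2+H^2))$ and $L\ge H$ is chosen to make $\int f_0=1$. As $\int\Lambda^2$ is of order $L^2$, we have $\log L\sim H/2$ and $\Lambda(0)\sim H$. Also $\int|\nabla\Lambda|^2=8\pi\log(L/H)+O(1)$, so $J(f_0)\sim16\pi b/H$.
\end{itemize}
In both cases, for large $H$, $\log f_0$ is $1$-Lipschitz and $f_0=(1+o(1))b$ uniformly on $B_{2D}$.

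Since $\sup g<1$, the measure $f_0\dd x+b\lambda$ is positive. It has total mass $1+o(1)$ and an atom of mass $\e^{-H}$. Let $f_1=f_0*\phi$. Then $J(f_1)\le J(f_0)$, $f_1\ge cb$ on $B_{2D}$, and $f_1(y)\ge cb\e^{-|y|}$ everywhere. By \eqref{eq:v}, $b|v|=o(f_1)$ uniformly, and
\begin{equation}
\int\frac{b^2|\nabla v|^2}{f_1}\le CbT^C\e^{-T^2}=o(J(f_0)).
\end{equation}
The triangle inequality gives $J(f_1+bv)\le(1+o(1))J(f_0)$. Normalizing and using Remark~\ref{rem:round}, we obtain
\begin{equation}
\cJ_{1,\infty}(H+o(1))\le\frac{4(1+\delta)+o(1)}{w^2}H\e^{-2H},\qquad
\cJ_{2,\infty}(H+o(1))\le\frac{16\pi(1+\delta)+o(1)}w\,\frac{\log H}H\e^{-H}.
\end{equation}
Apply these bounds with $H-\delta$ in place of $H$, and use the monotonicity of $\cJ_{n,\infty}$. Then let $\delta\to0$ and $w\to\tau_n$. Since $\tau_1=2\pi$ and $\tau_2=16\pi$, this gives the stated constants.

\begin{thebibliography}{99}
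\bibitem{stam} A.~J. Stam, ``Some inequalities satisfied by the quantities of information of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, pp.~101--112, 1959.
\bibitem{BD} L.~Barletta and A.~Dytso, ``Fisher information and support complexity of Gaussian mixtures,'' arXiv:2610.21726, 2026.
\bibitem{planar} OpenAI, ``A sharp Fourier certificate for planar circle packing,'' preprint, github.com/openai/math, Sep.~2026.
\bibitem{nagy} B.~Sz.-Nagy, ``\"Uber Integralungleichungen zwischen einer Funktion und ihrer Ableitung,'' \emph{Acta Sci. Math. (Szeged)}, vol.~10, pp.~64--74, 1941.
\bibitem{BR} S.~G. Bobkov and C.~Roberto, ``Entropic isoperimetric inequalities,'' in \emph{High Dimensional Probability IX}. Springer, 2023, pp.~97--121.
\bibitem{zhang} Z.~Zhang, ``Discrete noninformative priors,'' Ph.D. dissertation, Yale University, 1994.
\bibitem{MWY} Y.~Ma, Y.~Wu, and P.~Yang, ``On the best approximation by finite Gaussian mixtures,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, pp.~5469--5492, 2025.
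\bibitem{WBD} H.~Wang, L.~Barletta, and A.~Dytso, ``An improved lower bound on cardinality of support of the amplitude-constrained AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~72, pp.~5392--5399, 2026.
\bibitem{BDeps} L.~Barletta and A.~Dytso, ``Support size of $\varepsilon$-capacity-achieving inputs for the amplitude-constrained AWGN channel,'' arXiv:2604.14915, 2026.
\bibitem{zador} P.~L. Zador, ``Asymptotic quantization error of continuous signals and the quantization dimension,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, pp.~139--149, 1982.
\bibitem{SS} E.~Sandier and S.~Serfaty, ``From the Ginzburg--Landau model to vortex lattice problems,'' \emph{Comm. Math. Phys.}, vol.~313, pp.~635--743, 2012.
\bibitem{CCV} A.~Cohen, H.~Cohn, and M.~Viazovska, ``The stealthiest particle configurations in 8 and 24 dimensions,'' arXiv:2609.03121, 2026.
\bibitem{CE} H.~Cohn and N.~Elkies, ``New upper bounds on sphere packings I,'' \emph{Ann. of Math.}, vol.~157, pp.~689--714, 2003.
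\bibitem{CS} G.~Casella and W.~E. Strawderman, ``Estimating a bounded normal mean,'' \emph{Ann. Statist.}, vol.~9, pp.~870--878, 1981.
\bibitem{bickel} P.~J. Bickel, ``Minimax estimation of the mean of a normal distribution when the parameter space is restricted,'' \emph{Ann. Statist.}, vol.~9, pp.~1301--1309, 1981.
\bibitem{FBD} I~M.~T.~H. Firdaus, L.~Barletta, and A.~Dytso, ``An $A^{4/3}$ lower bound on the support cardinality of the amplitude-constrained AWGN channel,'' arXiv:2612.01667, 2026.
\bibitem{li} L.~Li, ``Support asymptotics of the capacity-achieving input distribution for the amplitude-constrained Gaussian channel via heat flow,'' arXiv:2612.10235, 2026.
\bibitem{V} M.~Viazovska, ``The sphere packing problem in dimension 8,'' \emph{Ann. of Math.}, vol.~185, pp.~991--1015, 2017.
\bibitem{CKMRV} H.~Cohn, A.~Kumar, S.~D. Miller, D.~Radchenko, and M.~Viazovska, ``The sphere packing problem in dimension 24,'' \emph{Ann. of Math.}, vol.~185, pp.~1017--1033, 2017.
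\bibitem{zamir} R.~Zamir, ``A proof of the Fisher information inequality via a data processing argument,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, pp.~1246--1250, 1998.
\bibitem{siegel} C.~L. Siegel, ``\"Uber Gitterpunkte in convexen K\"orpern und ein damit zusammenh\"angendes Extremalproblem,'' \emph{Acta Math.}, vol.~65, pp.~307--323, 1935.
\bibitem{KR} M.~N. Kolountzakis and Sz.~Gy. R\'ev\'esz, ``On a problem of Tur\'an about positive definite functions,'' \emph{Proc. Amer. Math. Soc.}, vol.~131, pp.~3423--3430, 2003.
\end{thebibliography}
\end{document}
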